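\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dc}{\check{\mathcal{D}}}
\newcommand{\X}{X_{\Gamma}}
\newcommand{\SL}{\mathrm{SL}_{2}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Opposite cusps and rational equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's theorem that, in the Baily-Borel compactification
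of an orthogonal, Siegel or unitary modular variety, cusps of equal dimension have
proportional classes in the rational Chow group.
The proof passes through one auxiliary cusp, opposite to both of the given ones.
It needs no induction and no analysis of the relative position of the cusps.
The method also extends the theorem to every $\Q$-simple group of Hermitian type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

By a theorem of Manin \cite{Man} and Drinfeld \cite{Dr}, all cusps of a congruence modular curve
have the same class in its Picard group tensored with $\Q$.
Ma \cite{Ma1} found an analogue for the modular varieties $\Gamma\backslash\D$
of orthogonal, symplectic and unitary type.
It concerns the \textit{cusps} of the Baily-Borel compactification $\X$ (\cite{BB}),
that is, the closed subvarieties of $\X$ in which the image of a rational boundary component of $\D$ is dense.
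We write $CH_{k}(\X)_{\Q}$ for the Chow group of $k$-cycles with rational coefficients.

The aim of this paper is to give a simpler proof of Ma's results, which read as follows.

\begin{theorem}[orthogonal case]\label{thm: orthogonal}
Let $\Gamma<\mathrm{O}^{+}(\Lambda)$ be a congruence subgroup,
where $\Lambda$ is an integral quadratic lattice of signature $(2,n)$.
Let $k=0$, or let $k=1$ and $n\geq 3$.
Then any two $k$-dimensional cusps $Z_{1}, Z_{2}$ of $\X$ satisfy
$\Q[Z_{1}]=\Q[Z_{2}]$ in $CH_{k}(\X)_{\Q}$.
\end{theorem}

\begin{theorem}[symplectic case]\label{thm: symplectic}
Let $\Gamma<\mathrm{Sp}(\Lambda)$ be a congruence subgroup,
where $\Lambda$ is an integral symplectic lattice.
Then for every $k$, any two $k$-dimensional cusps $Z_{1}, Z_{2}$ of $\X$ satisfy
$\Q[Z_{1}]=\Q[Z_{2}]$ in $CH_{k}(\X)_{\Q}$.
\end{theorem}

\begin{theorem}[unitary case]\label{thm: unitary}
Let $\Gamma<\mathrm{U}(\Lambda)$ be a congruence subgroup,
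where $\Lambda$ is a Hermitian lattice over the ring of integers of an imaginary quadratic field $K$.
Then for every $k$, any two $k$-dimensional cusps $Z_{1}, Z_{2}$ of $\X$ satisfy
$\Q[Z_{1}]=\Q[Z_{2}]$ in $CH_{k}(\X)_{\Q}$.
\end{theorem}

Cusps come from rational isotropic subspaces,
and we call two such subspaces \textit{opposite} when the form pairs them perfectly.
The proof consists of two observations.
\begin{enumerate}
\item Two isotropic subspaces of equal dimension have a common opposite,
because being opposite is a Zariski open condition.
\item The cusps of two opposite subspaces, whatever their dimension, are the images of
$\{\infty\}\times X'$ and $\{0\}\times X'$ under a morphism $X(N)\times X'\to\X$,
where $X(N)$ is a modular curve.
\end{enumerate}
Two applications of the Manin-Drinfeld theorem then give the result.

The idea of pushing forward the Manin-Drinfeld relation from such a product is due to Ma.
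In \cite{Ma1} he obtains (2) in the orthogonal case, by the Veronese and Segre embeddings that we also use,
and for isotropic lines in the other two cases.
He reduces to these configurations by chains of cusps adapted to each relative position of the two subspaces
and, in the symplectic and unitary cases, by induction through the boundary.
The closest precedent for our argument is \cite[\S 2.2, Step 3]{Ma2},
where he connects two $0$-dimensional cusps of a Siegel modular variety
by means of a common opposite and diagonally embedded modular curves;
see \cite[\S 3.1, \S 4.3]{Ma2} for some other tube domains.
Common opposites are also a familiar device in the theory of buildings (\cite{Ti}).

Our contribution is to notice that the diagonal curve, multiplied by the domain of the orthogonal complement,
gives (2) for cusps of every dimension, and that one density argument then replaces all the chains.
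This removes the induction and the division according to relative position.
It also removes two arithmetic steps of \cite{Ma1}:
the congruence property of the groups induced on boundary components,
and the comparison of congruence subgroups of $\mathrm{SU}(1,1)$ and $\SL$ through maximal orders.
The geometric inputs are the same as in \cite{Ma1},
namely the Manin-Drinfeld theorem and the functoriality of the Baily-Borel compactification.

The part of the proof shared by the three theorems occupies \S\ref{sec: opposite}.
It leaves only some embeddings to be written down,
which is done for Theorem \ref{thm: orthogonal} in \S\ref{sec: orthogonal}
and for Theorems \ref{thm: symplectic} and \ref{thm: unitary} in \S\ref{sec: symplectic unitary}.

In \S\ref{sec: general}, which is not needed for these three theorems,
we extend them to all $\Q$-simple groups of Hermitian type.
In particular, $0$-dimensional cusps can be connected by modular curves in a uniform way for all such groups,
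a point left open in \cite[\S 4.3]{Ma2}.

Throughout, $\HH\subset\proj^{1}$ is the upper half plane, with $\tau=[\tau:1]$ and $\infty=[1:0]$.
The compactified quotient of $\HH$ by the principal congruence subgroup $\Gamma(N)<\SL(\Z)$ is $X(N)$.
The identity component of a real Lie group is marked by the superscript $+$,
and $\Dc$ is the compact dual of $\D$.

\section{Opposite cusps}\label{sec: opposite}

In this section we treat the three cases together.
Put $K=\Q$ in the orthogonal and symplectic cases,
so that $V=\Lambda\otimes_{\Z}\Q$ is always a $K$-vector space with a nondegenerate form $(\:,\:)$.
Let $G$ be $\mathrm{SO}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{U}(V)$,
a connected algebraic group over $\Q$.
That $\Gamma$ is a congruence subgroup means that, for some $M>0$,
it contains all isometries of $\Lambda$ which preserve $\D$ and act trivially on $\Lambda/M\Lambda$.

The rational boundary components $\D_{I}\subset\Dc$ are indexed by
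the nonzero (totally) isotropic $K$-subspaces $I\subset V$.
They are recalled in \S\ref{sec: orthogonal} and \S\ref{sec: symplectic unitary};
in each case $\dim\D_{I}$ determines $r=\dim_{K}I$.
By Witt's theorems (\cite[\S 4]{Bou}), every isotropic subspace $I$ has an opposite $J$,
and the isometry group of $V$ is transitive on isotropic subspaces of dimension $r$.
An opposite pair gives an orthogonal splitting into nondegenerate subspaces
\begin{equation}\label{eqn: splitting}
V=(I\oplus J)\perp W.
\end{equation}

\subsection{A common opposite}

\begin{lemma}\label{lem: opposite}
Let $I_{1}, I_{2}\subset V$ be isotropic of dimension $r$.
In the orthogonal case assume that $\dim V>2r$.
Then some isotropic subspace of $V$ is opposite to both $I_{1}$ and $I_{2}$.
\end{lemma}

\begin{proof}
The group $G(\Q)$ is transitive on isotropic subspaces of dimension $r$.
Indeed, in the orthogonal case $W\neq0$ in \eqref{eqn: splitting},
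so the determinant of an isometry can be corrected by the reflection in a vector of $W$, which fixes $I$.

Choose bases $(v_{ja})_{a}$ of $I_{j}$ for $j=1,2$, and consider the regular functions
\begin{equation*}
d_{j}(\gamma)=\bigl|\det\bigl((\gamma v_{1a},\, v_{jb})\bigr)_{a,b}\bigr|^{2}
\end{equation*}
on the $\Q$-variety $G$.
For $\gamma\in G(\Q)$, we have $d_{j}(\gamma)\neq0$ exactly when $\gamma I_{1}$ is opposite to $I_{j}$.
By transitivity neither function is zero.
Now $G$ is irreducible and $G(\Q)$ is Zariski dense in it (\cite[Corollary 18.3]{Bo}).
Hence $d_{1}(\gamma)d_{2}(\gamma)\neq0$ for some $\gamma\in G(\Q)$, and we take $\gamma I_{1}$.
\end{proof}

In signature $(2,n)$ the condition $\dim V>2r$ is automatic for $r=1$,
and for $r=2$ it is the hypothesis $n\geq3$ of Theorem \ref{thm: orthogonal}.

\subsection{Joining two cusps}

\begin{definition}\label{def: joined}
Two rational boundary components $F_{\infty}, F_{0}$ of $\D$ are \textit{joined} if there exist
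\begin{itemize}
\item a connected semisimple $\Q$-group $H$ with Hermitian symmetric space $\D'$
(we allow $H$ to be trivial and $\D'$ to be a point),
\item a homomorphism $\rho\colon\SL\times H\to G$ over $\Q$, and
\item a holomorphic embedding $\varphi\colon\proj^{1}\times\Dc'\to\Dc$,
equivariant for $\SL(\R)\times H(\R)^{+}$,
\end{itemize}
such that $\varphi$ embeds $\HH\times\D'$ totally geodesically in $\D$ and
\begin{equation}\label{eqn: ends}
\varphi(\{\infty\}\times\D')=F_{\infty}, \qquad \varphi(\{0\}\times\D')=F_{0}.
\end{equation}
\end{definition}

We use the functoriality of the Baily-Borel compactification in the following form
(Satake \cite{Sa1}; see also \cite{KK}, \cite{Ha}).
Consider a totally geodesic holomorphic embedding of Hermitian symmetric domains,
equivariant for a $\Q$-homomorphism $\rho$.
Its extension to the compact duals maps rational boundary components into rational boundary components
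(or into the domain), and for arithmetic groups with $\rho(\Gamma_{1})\subset\Gamma_{2}$
the induced map $X_{\Gamma_{1}}\to X_{\Gamma_{2}}$ is a morphism of projective varieties.

\begin{proposition}\label{prop: joined}
Let $Z_{\infty}, Z_{0}\subset\X$ be the cusps of two joined components, of dimension $k$.
Then $a[Z_{\infty}]=b[Z_{0}]$ in $CH_{k}(\X)_{\Q}$ for some positive integers $a,b$.
\end{proposition}

\begin{proof}
Realize $\SL\times H$ as a group of block diagonal matrices, and fix a $\Z$-basis of $\Lambda$.
The entries of $\rho(\gamma)-1$ are polynomials in the entries of $\gamma-1$,
with rational coefficients and no constant term.
Let $N$ be $M$ times a common denominator of these coefficients,
and let $\Gamma'$ be the group of integral matrices in $H(\R)^{+}$ congruent to $1$ modulo $N$.
Then $\rho(\Gamma(N)\times\Gamma')$ preserves $\Lambda$ and acts trivially on $\Lambda/M\Lambda$.
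It lies in $G(\R)^{+}$, and therefore in $\Gamma$.
So $\varphi$ induces a morphism
\begin{equation*}
\psi\colon X(N)\times X'\to\X,
\end{equation*}
where $X'$ is the Baily-Borel compactification of $\Gamma'\backslash\D'$.

By \eqref{eqn: ends}, $X'$ has dimension $k$, and $\psi$ maps
$\{\infty\}\times X'$ onto $Z_{\infty}$ and $\{0\}\times X'$ onto $Z_{0}$.
Let $a,b>0$ be the degrees of these two maps.
The Manin-Drinfeld theorem says that $[\infty]=[0]$ in $CH_{0}(X(N))_{\Q}$.
Flat pullback to $X(N)\times X'$ followed by $\psi_{\ast}$ turns this into
$a[Z_{\infty}]=b[Z_{0}]$.
\end{proof}

By Lemma \ref{lem: opposite} and Proposition \ref{prop: joined},
Theorems \ref{thm: orthogonal} -- \ref{thm: unitary} follow from the next statement,
which we verify in \S\ref{sec: orthogonal} and \S\ref{sec: symplectic unitary}.

\begin{proposition}\label{prop: opposite joined}
If $I$ and $J$ are opposite, then $\D_{I}$ and $\D_{J}$ are joined.
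\end{proposition}

\section{The orthogonal case}\label{sec: orthogonal}

Here $\Dc$ is the quadric $(\omega,\omega)=0$ in $\proj V_{\C}$.
Its open subset $(\omega,\bar{\omega})>0$ has two components, exchanged by complex conjugation,
and $\D$ is one of them.
For an isotropic line $I$, the component $\D_{I}$ is the point $\proj I_{\C}$.
For an isotropic plane $I$, it is the half of $\proj I_{\C}-\proj I_{\R}$ that lies in the closure of $\D$.
Both embeddings below are taken from \cite[\S 2]{Ma1}.
Each identifies $\HH\times\D'$ with the totally geodesic subdomain $\D\cap\proj V'_{\C}$
for a subspace $V'\subset V$ of signature $(2,1)$ or $(2,2)$.

\subsection{$0$-dimensional cusps}

Let $I,J$ be opposite lines.
Since $W$ has signature $(1,n-1)$, it contains a vector $v$ with $(v,v)=2c>0$.
Choose $e\in I$ and $f\in J$ with $(e,f)=-c$, and identify $V'=\langle e,v,f\rangle$
with the space of symmetric matrices by
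\begin{equation*}
xe+yv+zf\longmapsto A=\begin{pmatrix} x & y \\ y & z \end{pmatrix}.
\end{equation*}
Then $(A,A)=-2c\det A$.
We take $H$ trivial, and define $\rho$ by letting $\gamma\in\SL$ act
as $A\mapsto\gamma A\,{}^{t}\gamma$ on $V'$ and trivially on $(V')^{\perp}$.
The Veronese embedding
\begin{equation*}
\varphi([s:t])=[s^{2}e+stv+t^{2}f]
\end{equation*}
is equivariant and sends $\infty, 0$ to $\D_{I}, \D_{J}$.
For $\omega=\tau^{2}e+\tau v+f$ we have $(\omega,\bar{\omega})=4c(\im\tau)^{2}$.
Replacing $v$ by $-v$ changes $\varphi(\HH)$ into its complex conjugate,
so $\varphi(\HH)\subset\D$ for one choice of sign.
Thus $\D_{I}$ and $\D_{J}$ are joined.

\subsection{$1$-dimensional cusps}

Let $I,J$ be opposite planes.
Equip $\Q^{2}\otimes\Q^{2}$ with the symmetric form
\begin{equation*}
(x\otimes y,\,x'\otimes y')=-\det(x,x')\det(y,y').
\end{equation*}
A choice of dual bases of $I$ and $J$ identifies $V'=I\oplus J$ isometrically with this space,
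in such a way that $I=(1,0)\otimes\Q^{2}$ and $J=(0,1)\otimes\Q^{2}$.
We take $H=\SL$, and let $\rho$ be the tensor product action on $V'$, extended trivially to $W$.
The Segre embedding
\begin{equation*}
\varphi([x],[y])=[x\otimes y]
\end{equation*}
is equivariant, and for $\omega=(\tau,1)\otimes(\sigma,1)$ we have
$(\omega,\bar{\omega})=4\im\tau\im\sigma$.
The isometry $\mathrm{diag}(-1,1)\otimes\mathrm{diag}(-1,1)$ preserves $I$ and $J$
and carries $\varphi(\HH\times\HH)$ to its complex conjugate.
So we can choose the identification such that $\varphi(\HH\times\HH)\subset\D$.
Then $\varphi(\{\infty\}\times\HH)$ is a half of $\proj I_{\C}-\proj I_{\R}$ in the closure of $\D$,
hence equals $\D_{I}$.
Likewise $\varphi(\{0\}\times\HH)=\D_{J}$.
Thus $\D_{I}$ and $\D_{J}$ are joined, and Theorem \ref{thm: orthogonal} is proved.

\section{The symplectic and unitary cases}\label{sec: symplectic unitary}

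Fix $K\subset\C$ and put $V_{\C}=V\otimes_{K}\C$.
In the symplectic case, with $\dim V=2g$, let $\Dc$ be the Lagrangian Grassmannian of $V_{\C}$
and put $h(x,y)=i(x,\bar{y})$.
In the unitary case, with signature $(p,q)$, let $\Dc$ be the Grassmannian of $p$-planes in $V_{\C}$
and put $h(x,y)=(x,y)$.
In both cases $h$ is a Hermitian form, linear in the first variable,
and $\D=\D(V)$ is the set of $E\in\Dc$ on which $h$ is positive definite.
The component $\D_{I}$ is the set of $E\in\Dc$ on which $h$ is positive semidefinite with kernel $I_{\C}$.
Its dimension is $(g-r)(g-r+1)/2$, respectively $(p-r)(q-r)$.

Let $I,J$ be opposite, let $W$ be as in \eqref{eqn: splitting}, and put $\D'=\D(W)$.
Since $I^{\perp}=I\oplus W$ and $J^{\perp}=J\oplus W$, we have
\begin{equation}\label{eqn: components}
\D_{I}=\{I_{\C}\oplus E \mid E\in\D'\}, \qquad
\D_{J}=\{J_{\C}\oplus E \mid E\in\D'\}.
\end{equation}
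Let $\theta=1$ in the symplectic case, and let $\theta\in K\cap i\R_{>0}$ in the unitary case.
Choose bases $(e_{a})$ of $I$ and $(f_{a})$ of $J$ with $(f_{a},e_{b})=\theta\delta_{ab}$.
In both cases $h(f_{a},e_{b})=ic\,\delta_{ab}$ with $c>0$, so that
\begin{equation}\label{eqn: form}
h(se_{a}+tf_{a},\,s'e_{b}+t'f_{b})=ic\,(t\bar{s}'-s\bar{t}')\,\delta_{ab}.
\end{equation}

Let $\SL$ act on all the planes $\langle e_{a},f_{a}\rangle$ at once,
through its standard action on the coordinates $(s,t)$.
By \eqref{eqn: form} this action preserves the form.
Together with the action of $H=\mathrm{Sp}(W)$ or $\mathrm{SU}(W)$ on $W$,
it defines $\rho\colon\SL\times H\to G$ over $\Q$.
We have the equivariant embedding
\begin{equation*}
\varphi\colon\proj^{1}\times\Dc'\to\Dc, \qquad
([s:t],E)\mapsto\langle se_{1}+tf_{1},\dots,se_{r}+tf_{r}\rangle_{\C}\oplus E.
\end{equation*}
By \eqref{eqn: form}, the vectors $\tau e_{a}+f_{a}$ are $h$-orthogonal of norm $2c\im\tau$.
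Hence $\varphi$ maps $\HH\times\D'$ into $\D$.
It is totally geodesic there, being composed of the diagonal $\HH\to\HH^{r}$
and the embedding $\HH^{r}\times\D'\to\D$ given by an orthogonal splitting of $V$.
Finally $\varphi(\infty,E)=I_{\C}\oplus E$ and $\varphi(0,E)=J_{\C}\oplus E$,
so \eqref{eqn: components} shows that $\D_{I}$ and $\D_{J}$ are joined.
This proves Proposition \ref{prop: opposite joined},
and with it Theorems \ref{thm: symplectic} and \ref{thm: unitary}.

\begin{remark}
In all three theorems the rational equivalence is carried by at most two subvarieties of dimension $k+1$,
which meet the interior of $\X$.
For cusps that are not of maximal dimension, the chains of \cite{Ma1} show in addition that
the relation holds in the Chow group of the boundary (\cite[Lemma 5.1]{Ma1}).
We do not reprove that supplement.
\end{remark}

\section{Other modular varieties}\label{sec: general}

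Let now $G\subset\mathrm{GL}(\Lambda\otimes\Q)$, with $\Lambda\simeq\Z^{m}$,
be any connected almost $\Q$-simple group whose symmetric space $\D$ is Hermitian.
Let $\Gamma<G(\Q)\cap G(\R)^{+}$ be an arithmetic group which, for some $M$,
contains all integral matrices in $G(\R)^{+}$ congruent to $1$ modulo $M$.

\begin{theorem}\label{thm: general}
Any two cusps $Z_{1}, Z_{2}$ of $\X$ of the same dimension $k$ satisfy
$\Q[Z_{1}]=\Q[Z_{2}]$ in $CH_{k}(\X)_{\Q}$.
\end{theorem}

Definition \ref{def: joined} and Proposition \ref{prop: joined}, with its proof, apply without change.
In place of linear algebra we use two standard facts about boundary components.
Recall that parabolic subgroups $P,P'$ are \textit{opposite} if $L=P\cap P'$ is a Levi subgroup of both.

(A) (\cite[\S 3]{BB}.)
Taking stabilizers is a bijection from proper rational boundary components to maximal parabolic $\Q$-subgroups of $G$.
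Components of equal dimension have $G(\Q)$-conjugate stabilizers.
Indeed, the conjugacy classes are represented by a chain of components, each in the boundary of the preceding one.

(B) (\cite[Chapter III, \S\S 3--4]{AMRT}; see also \cite{WK}, \cite[Chapter III]{Sa2}.)
Let $F_{\infty},F_{0}$ be boundary components with opposite stabilizers $P,P'$.
The Lie algebra of $G(\R)$ has a grading $\g_{-2}\oplus\dots\oplus\g_{2}$
in which $\g_{0}$ is the Lie algebra of $L(\R)$,
the sums $\g_{1}\oplus\g_{2}$ and $\g_{-1}\oplus\g_{-2}$ are the nilradicals belonging to $P$ and $P'$,
and $\g_{2}$ and $\g_{-2}$ are the centers of these nilradicals.
There is a homomorphism $\kappa\colon\SL\to G$ over $\R$ with the following properties.
\begin{itemize}
\item Its $\mathfrak{sl}_{2}$-triple $(e_{+},e_{0},e_{-})$ satisfies $\mathrm{ad}(e_{0})=j$ on $\g_{j}$.
\item The derived group $H$ of the connected centralizer of $\kappa$ is semisimple,
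with symmetric space $\D'\simeq F_{\infty}$.
\item For $\rho(\gamma,\eta)=\kappa(\gamma)\eta$, there is an embedding $\varphi$
with all the properties listed in Definition \ref{def: joined}.
\end{itemize}
For a standard component, $\varphi$ is the restriction to the diagonal of $(\proj^{1})^{s}$
of the embedding $(\proj^{1})^{s}\times\Dc'\to\Dc$ defined by $s$ strongly orthogonal roots.
The other pairs $(F_{\infty},F_{0})$ are obtained by conjugation.

Fact (B) is a statement over $\R$.
What has to be shown is that $\kappa$ can be chosen over $\Q$.

\begin{lemma}\label{lem: general joined}
Rational boundary components with opposite stabilizers are joined.
\end{lemma}

\begin{proof}
Take $\kappa$ as in (B).
Since $P$ and $P'$ are defined over $\Q$, so are $\g_{0}$ and $\g_{\pm2}$.
So is $\g_{\pm1}$, being the orthogonal of $\g_{\mp2}$ in $\g_{\pm1}\oplus\g_{\pm2}$ for the Killing form.
Hence $e_{0}$ is rational.

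The representation theory of $\mathfrak{sl}_{2}$ gives $[\g_{0},e_{+}]=\g_{2}$.
The $L(\R)^{+}$-orbit of $e_{+}$ is therefore open in $\g_{2}$, and contains a rational point.
As $L(\R)^{+}$ preserves $F_{\infty}$, $F_{0}$ and $e_{0}$,
we may conjugate the data in (B) and assume that $e_{+}$ is rational.
Then $e_{-}$ is rational too, because it is the unique solution $x\in\g_{-2}$
of the rational linear equation $[e_{+},x]=e_{0}$.
Thus $\kappa$ is defined over $\Q$, and so are $H$ and $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}]
By (A), the cusps $Z_{1},Z_{2}$ come from maximal parabolic $\Q$-subgroups
$P$ and $\delta P\delta^{-1}$ with $\delta\in G(\Q)$.
Let $P'$ be a parabolic $\Q$-subgroup opposite to $P$; it is again maximal.
The set $PP'$ is Zariski open in $G$ (\cite[\S 14.21]{Bo}),
so by density we can choose $\gamma\in G(\Q)$ in $PP'\cap\delta PP'$.
Then $\gamma P'\gamma^{-1}$ is opposite to both $P$ and $\delta P\delta^{-1}$.
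If $Z$ is its cusp, Lemma \ref{lem: general joined} and Proposition \ref{prop: joined} give
$\Q[Z_{1}]=\Q[Z]=\Q[Z_{2}]$.
\end{proof}

\end{document}
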